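\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\S{\mathcal S}\def\P{\mathcal P}\def\B{\mathcal B}\def\O{\mathcal O}
\def\om{\omega}\def\ve{\varepsilon}\def\Zh{\widehat{\mathbb Z}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\sgn}{sgn}

\title[Integer group determinants]{Integer group determinants for the groups of order less than 32}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all integer values of the group determinant for nineteen groups of orders 21, 24, 28 and 30. With earlier work, this settles Taussky-Todd's problem for every group of order at most 31.
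\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The {\it group determinant} of $x=\sum x_gg\in\Z[G]$ is $\mathscr D_G(x)=\det(x_{gh^{-1}})$, the determinant of multiplication by $x$. The problem of describing the semigroup
$$\S(G)=\{\mathscr D_G(x):x\in\Z[G]\}$$
goes back to a question of Taussky-Todd from 1977. Laquer \cite{L} and Newman \cite{N} solved it for the cyclic groups $\Z_p$ and $\Z_{2p}$, Kaiblinger \cite{K} for $\Z_4$ and $\Z_8$, and Boerkoel and Pinner \cite{BP} for the dihedral groups $D_{2p}$ and $D_{4p}$. Pinner and Smyth \cite{PS} then completed the groups of order at most 14. We shall use the following sets from \cite{PS}, where $V=\Z_2^2$ and $m$ runs through $\Z$:
\begin{gather*}
\S(\Z_4)=\{2m+1,\,2^4m\},\qquad \S(V)=\{4m+1,\,2^4(2m+1),\,2^6m\},\\
\S(\Z_8)=\{2m+1,\,2^5m\},\qquad \S(Q_8)\subset\S(D_8)=\{4m+1,\,2^8m\},\\
\S(\Z_4\times\Z_2)=\{8m+1,\,2^8m\},\qquad \S(\Z_2^3)=\{8m+1,\,2^8(4m+1),\,2^{12}m\}.
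\end{gather*}
We also use the inclusion $\S(G)\subset\S(H)$ for abelian subgroups $H$ \cite[Theorem 1.4]{YY}.

Work of Paudel, Pinner, N. and Y. Yamaguchi and others has since raised the bound from 14 to 20; see Mossinghoff and Pinner \cite[\S1]{MP} for references. Also known are the non-abelian group of order 21 \cite{PP21}, the group $S_4$ \cite{P}, the abelian groups of order 24 \cite{Pa24}, and the groups of orders 25 and 27, completed in \cite{Pa25} and \cite{MP,Pa27}. There are partial results for $\Z_{3p}$ \cite{PP15} and for the dicyclic groups $Q_{4n}$ \cite{PPQ}.

Below order 32 this leaves nineteen groups: $\Z_{21}$, eleven non-abelian groups of order 24, three groups of order 28 and all four of order 30. The first twelve are listed as unresolved in \cite{MP}. Our aim is to deal with all nineteen.

\begin{theorem}
For these nineteen groups, $\S(G)$ is as given in Sections \ref{s24}--\ref{s21}. Hence $\S(G)$ is determined for every group of order at most $31$.
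\end{theorem}

Most of the answers are lists of congruences and required divisors, as in \cite{PS}. Where such a list would be long we give, as in \cite{Pa24}, a finite test using explicit residue symbols of the prime factors. We do not treat the groups of order 32.

Instead of searching for polynomials that attain each value, we solve the problem locally and apply strong approximation. Panraksa \cite{Pa27} used this tool for $\Z_{p^2}\rtimes\Z_p$. It does not apply to definite quaternion factors, and for $Q_{24}$ and $\Z_2\times Q_{12}$ these impose extra conditions; compare Swan's non-cancellation theorem for $\Z[Q_{24}]$ \cite{Sw}. The unit calculations in Section \ref{pf2} follow the usual Mayer--Vietoris approach to class groups of group rings. No proof here relies on machine computation.

\smallskip
\noindent{\it Notation.} Since $0\in\S(G)$ we assume $n\ne0$, and write $n=2^vm$ with $m$ odd. We use $v_p$ for the $p$-adic valuation, $\Zh_p$ for the $p$-adic integers and $\mu_k$ for the $k$th roots of unity. Put $\zeta_k=e^{2\pi i/k}$, $\om=\zeta_3$, $\rho=\sqrt{-3}$ and $\phi=(1+\sqrt5)/2$. The norm from a given ring to $\Q$ is $N$, and an element is {\it odd} if its norm is. Let $\chi_4(k)=\pm1\equiv k\bmod 4$ and $\chi(k)=\chi_4(k)\leg k3$. For sets of integers, $XY$ is the set of products and $X^{(2)}$ the set of squares. All the number fields that occur have class number one (see \cite[Chapter 11]{W} for the cyclotomic ones).

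Suppose we are given a finite abelian group $\Gamma$ and a list of {\it blocks} $(k;g)$, with $k$ a positive integer and {\it label} $g\in\Gamma$. We put
$$\Gamma(n)=\{g_1\cdots g_s:\ (k_j;g_j)\text{ are blocks and }k_1\cdots k_s=|n|\},$$
allowing repetitions and the empty product.

\section{Local and global determinants}

Each simple factor of $\Q[G]$, for our groups, is a field, a totally definite quaternion algebra, or a matrix ring $M_d(K)$ with $d\ge2$. The {\it components} of an element are its images in the factors of the first two kinds and its determinants in those of the third.

\begin{lemma}\label{LG}
Suppose that a tuple of non-zero components of an element of $\Q[G]$ is attained in $\Zh_p[G]$ for every $p$. Then it is attained in $\Z[G]$.
\end{lemma}

\begin{proof}
Let $x\in\Q[G]$ and $x_p\in\Zh_p[G]$ have these components, with $x_p=x$ for almost all $p$. Then $s_p=x_px^{-1}$ lies in $\prod SL_d(K\otimes\Q_p)$. By strong approximation \cite[Theorem 7.12]{PR}, some $s\in\prod SL_d(K)$ has $ss_p^{-1}\in\Zh_p[G]$ for all $p$. So $sx\in\Z[G]$.
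\end{proof}

For $p\nmid|G|$ the hypothesis only asks that the components be integral, the quaternions lying in the image of the group ring.

Eleven of our groups have the form $G=\langle t\rangle\rtimes P$. Here $t$ has odd prime order $p\nmid|P|$, and $P=C\cup yC$, where the abelian group $C$ centralises $t$ and $y$ inverts $t$. Put $\zeta=\zeta_p$ and $\lambda=1-\zeta$. Sending $t$ to $\zeta$ maps $\Z[G]$ onto $\B=\Z[\zeta][C]+y\Z[\zeta][C]$, and
$$\Z[G]=\{(x,b)\in\Z[P]\times\B: b\equiv x\bmod\lambda\}.$$
Let $*$ be conjugation by $y$ on $\Z[\zeta][C]$, let $R$ be its fixed ring, and put $\nu(f+yg)=ff^*-y^2gg^*\in R$. With $r=\nu(b)$ we have
\begin{equation}\label{fac}
\mathscr D_G=\Delta E^2,\qquad \Delta=\mathscr D_P(x),\qquad E=N(r),\qquad r\equiv\nu(x)\bmod\lambda .
\end{equation}
In particular $E\equiv\Delta^{(p-1)/2}\bmod p$, so $v_p(\mathscr D_G)\ne1,2$. Let $\B_0$ be the image of $\B$ in its definite quaternion factors. In all our cases with $\B_0\ne0$, $C$ is a $2$-group and $R\otimes\Zh_2$ is local.

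\begin{lemma}\label{lift}
Let $x\in\Z[P]$ and $r\in R$ satisfy $r\equiv\nu(x)\bmod\lambda$ and $\Delta E\neq0$. If $P=S_3$ or $D_8$, assume that the non-linear component of $x$ is prime to $p$. If $\B_0\ne0$, assume that some $b_0\in\B_0$, outside the radical of $\B_0\otimes\Zh_2$, has $b_0\equiv x\bmod\lambda$ and $\nu(b_0)$ equal to the image of $r$. Then the components given by $x,r,b_0$ are attained in $\Z[G]$, and $\Delta E^2\in\S(G)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{LG}. At a prime $l\ne p$ the congruence is vacuous and $\zeta-\zeta^*$ is a unit. So $\B\otimes\Zh_l$ is an Azumaya algebra, hence is $M_2(R\otimes\Zh_l)$, with determinant $\nu$. We may take $\mathrm{diag}(r,1)$ away from $\B_0$, which splits off for odd $l$. For $l=2$, a lift of $b_0$ has a unit entry, and we correct its determinant by altering the diagonally opposite entry.

At $p$ we split according to the characters of $C$, using $b_0$ for the quaternion factors. A character moved by $y$ again gives a matrix ring, in which $x$ is invertible, and we rescale a row of a lift. For a fixed character we must solve $ff^*-ugg^*=r$, with $u$ a unit and $f,g$ prescribed mod $\lambda$. If $f$ or $g$ is a unit, Hensel's lemma applies. Otherwise we cancel $\lambda\lambda^*$ and note that the form is universal, since it represents all units and $\lambda\lambda^*$ is a uniformiser.
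\end{proof}

We shall meet the orders $\Lambda_k=\Z[\zeta_k]+j\Z[\zeta_k]$ for $k=3,7,12$, with reduced norm $|f|^2+|g|^2$. Every totally positive central unit is $|u|^2$ for a unit $u$ of $\Z[\zeta_k]$, and $|f|^2+|g|^2=1$ forces $fg=0$. Hence $\Lambda_k^\times$ is generated by $j$ and $\Z[\zeta_k]^\times$.

These orders are maximal, with class numbers $1,1,2$ (see the tables in \cite{KV}), equal to the narrow class numbers of their centres. So a one-sided ideal is principal whenever its norm has a totally positive generator. It follows that every totally positive central integer is a reduced norm, and that an element factors along any factorisation of its norm into totally positive integers.

\begin{lemma}\label{gen}
Let $\pi\nmid kM$ be a totally positive prime of the centre of $\Lambda_k$. Modulo $M$, the group generated by $\Lambda_k^\times$ and the elements of norm $\pi$ contains every element of norm $1$ of $\prod_{p\mid M}\Lambda_k\otimes\Zh_p$.
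\end{lemma}

\begin{proof}
By the factorisation property this group is $\Lambda_k[1/\pi]^\times$. The algebra splits at $\pi$, so strong approximation away from $\pi$ applies.
\end{proof}

Finally let $P=\Z_4\times\Z_2$, $D_8$ or $Q_8$, and write $x=f(X)+Yg(X)$ with $X$ of order 4. Putting
$$f(\pm1)=A_1\pm A_2,\quad g(\pm1)=A_3\pm A_4,\quad f(i)=A_1'+A_2'i,\quad g(i)=A_3'+A_4'i$$
identifies $x$ with a pair of integer vectors $A\equiv A'\bmod2$. Let $w$ be the number of odd $A_j$. The components $a_1,a_2=f(1)\pm g(1)$ and $a_3,a_4=f(-1)\pm g(-1)$ run through the integers of equal parity with sum divisible by 4. Put $\ell=a_1a_2a_3a_4$. The other components are $\alpha,\beta=f(i)\pm g(i)$ for $\Z_4\times\Z_2$, the integer $q=|f(i)|^2-|g(i)|^2$ for $D_8$, and the quaternion $\xi=f(i)+jg(i)$, of norm $q$, for $Q_8$.

\begin{lemma}\label{types}
Given $A'$, the possible values of $\ell$ form the set $L_w$, where
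$$L_0=16\S(V),\quad L_1=8\Z+1,\quad L_2=64\Z,\quad L_3=8\Z+5,\quad L_4=16(4\Z-1)\cup2^9\Z .$$
Each is attained with $|a_2|,|a_3|,|a_4|$ powers of $2$.
\end{lemma}

\begin{proof}
The identity $\ell=\sum A_j^4-2\sum_{j<k}A_j^2A_k^2+8A_1A_2A_3A_4$ gives $\ell\in L_w$ for odd $w$. If $w=2$, all $a_j$ are even and two are divisible by 4. If $w=4$, they are even and congruent mod 4, with sum $4\bmod 8$, so $\ell\in L_4$. For the converse take $(\ell,1,1,1)$, $(4k,4,2,2)$, $(8k-2,2,2,2)$ and $(8k,4,4,4)$, and permute the $A_j$. The case $w=0$ follows by doubling.
\end{proof}

\section{Groups of order 24}\label{s24}

Let $[r]$ be the set of primes congruent to $r$ mod 12. As in \cite{PS}, $[1]=\P_1\cup\P_2$, where the primes in $\P_1$ have the form $(6k+2)^2+(6l+3)^2$ and those in $\P_2$ the form $(6k)^2+(6l+1)^2$. We put $K=[5]\cup[11]^{(2)}$ and define four semigroups:
\begin{align*}
T&=\{n:3\nmid n\text{ or }27\mid n\},\qquad U_0=\{n\in T:n\not\equiv2\bmod3\},\\
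U_1&=U_0\cup\{n\in T:p^2\mid n\text{ for some }p\in[5]\cup[7]\},\\
U_2&=U_1\cup\{n\in T:k^2\mid n\text{ for some }k\in\P_1\cup[11][11]\}.
\end{align*}
Seven of the groups are $\Z_3\rtimes P$ as above. The number $d$ in the table is used in the proofs.
$$\begin{array}{c|ccccccc}
G&D_{24}&\Z_3\rtimes D_8&V\times S_3&\Z_4\times S_3&\Z_3\rtimes\Z_8&\Z_2\times Q_{12}&Q_{24}\\\hline
P&D_8&D_8&\Z_2^3&\Z_4\times\Z_2&\Z_8&\Z_4\times\Z_2&Q_8\\
C&\Z_4&V&V&\Z_4&\Z_4&V&\Z_4\\
d&3&-3&1&-1&-1&1&3
\end{array}$$

\begin{theorem}\label{easy}
For the first four groups in the table, $\S(G)$ consists of $\S(P)\cap U_0$ and the following $n\equiv2\bmod3$ in $\S(P)$.

(a) For $D_{24}$, all of them.

(b) For $\Z_3\rtimes D_8$, those in $k^2\S(P)$ for some $k\in[5]\cup[7]$ or $k=2^j$, $j\ge4$.

(c) For $V\times S_3$, those as in (b) with $j\neq5$.

(d) For $\Z_4\times S_3$, those divisible by $2$ or by an element of $\P_1\cup[5][5]\cup[7]^{(2)}$.
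\end{theorem}

For the next group let $\mathcal Q$ be the set of primes congruent to $17$ mod $24$, and put
\begin{gather*}
K_0=\{p\in\P_1:p\equiv1\bmod8\}\cup\mathcal Q\mathcal Q\cup(\P_1\cup[5]\cup[7])^{(2)},\\
K_1=K\cup\{3^4,3^6\},\qquad K_2=\mathcal Q\cup[5]^{(2)}\cup\{3^6,3^8\},\\
T_\pm=\{k\in T\text{ odd}:\ 3\mid k,\text{ or }\chi(k)=\pm1,\text{ or }k\in K_0\Z\}.
\end{gather*}

\begin{theorem}\label{Z38}
The set $\S(\Z_3\rtimes\Z_8)$ consists of the $n=2^vm\in T$ with $v=0$ and $m\in T_+$; with $v=5,6$ and $m\in K_1K_2T$; with $v=7$ and
$$m\in K_2T\cup[5]T_+\cup[11]^{(2)}T_-\cup3^4T_-;$$
and with $v\ge8$.
\end{theorem}

For $\Z_2\times Q_{12}$ we need
\begin{align*}
J&=\{-p,-p^2:p\in[5]\}\cup[11]^{(2)}\cup\{3^4,\pm3^6\},\\
J_1&=\P_1\cup\{\chi(p)p^2:p\in[1]\cup[7]\}\cup\{-3^4,\pm3^6\}.
\end{align*}

\begin{theorem}\label{Q122}
The set $\S(\Z_2\times Q_{12})$ consists of the $n=2^vm\in T$ satisfying one of the following.

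(a) $n\in U_1$, with $n\equiv1\bmod8$, or $v=8$ and $m\equiv1\bmod4$, or $v\ge12$.

(b) $v=8$ and $n\in J_1U_1$; or $v=8,9,10$ and $n\in JJU_1$; or $v=11$ and $n\in JU_1$.

(c) $m\equiv1\bmod8$, with $v=8$ and $n\in KKT$, or $v=12$, or $v=14$ and $n\in KT$.

(d) $v\ge16$.
\end{theorem}

\begin{theorem}\label{Q24}
The set $\S(Q_{24})$ consists of the following $n\in T$.

(a) The $n\equiv1\bmod8$ in $U_2$.

(b) The $n\equiv5\bmod8$ such that $n\in\leg q3q^2U_2$ for some integer $q>7$ with $q\equiv7,11\bmod12$; or $(7p)^2\mid n$ for some $p\in\P_1$; or $v_3(n)=6$; or $3^9\mid n$; or $3^87^2\mid n$.

(c) The multiples of $2^8$ such that $n\not\equiv1\bmod3$; or $n\in2^8\S(V)$; or $p^2\mid n$ for some prime $p\ge5$, where $p\notin\P_2$ if $9\le v\le11$.
\end{theorem}

For $\Z_3\times D_8$ and $\Z_3\times Q_8$, a {\it basic pair} $(b,z)$ is one of
$$\left(p,\leg p3\right),\qquad(1,\pi),\qquad(3^g,\pm\rho^h),$$
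where $p\ge5$ is prime, $\pi\equiv1\bmod2\rho$ is a prime of $\Z[\om]$, and $g,h\ge1$. Write $\iota z=2z-1$ and take $\Gamma=(\Z/8)^\times\times(\Z[\om]/8)^\times$. Each basic pair gives the blocks
$$\big(b|z|^2;(b,z)\big),\qquad\big(b^2|z|^4;(\iota b,\iota z)\big),$$
and, for $D_8$ only, $\big(b|z|^2;(b\cdot\iota b,\ z\cdot\iota\bar z)\big)$.

\begin{theorem}\label{dir}
Let $P=D_8$ or $Q_8$, and $\delta=(-1)^v\sgn n$. Then $n=2^vm$ lies in $\S(\Z_3\times P)$ exactly when one of the following holds.

(a) $v=0$, and $(\delta,\delta)\in\Gamma(m)$, or $P=D_8$ and $(5\delta,5\delta)\in\Gamma(m)$.

(b) $v\ge8$, and some element of $\Gamma(m)$ has second coordinate $5\delta$ or $\delta$. The value $\delta$ is not allowed if $P=Q_8$ and $9\le v\le11$.

(c) $n=4^j\Delta|z|^2$ with $\Delta\in\S(P)$ and $z\in\Z[\om]$ odd, $v_3(\Delta)=v_3(|z|^2)\le1$ and $j\ge6$, where $j\ne7$ if $P=Q_8$.

(d) $v\ge20$ and $v_3(n)\ne1$.
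\end{theorem}

\begin{theorem}\label{tet}
We have $\S(\Z_2\times A_4)=\{n\in\S(\Z_2^3):v_3(n)\ne1\}$.

The set $\S(SL_2(\F_3))$ consists of the $n$ with $v_3(n)\ne1$ such that $n\equiv1\bmod8$; or $v=8$; or $v\ge12$; or $n\equiv5\bmod8$ and either $v_3(n)=6$, $v_3(n)\ge8$, or $p^2\mid n$ for some $p\in[7]\cup[11]$.
\end{theorem}

One reads off the Lind--Lehmer constants.

\begin{corollary}
The least $|n|>1$ with $n\in\S(G)$ is $5$ for $D_{24}$, $7$ for $\Z_2\times A_4$ and $SL_2(\F_3)$, $11$ for $\Z_3\rtimes D_8$ and $\Z_3\rtimes\Z_8$, and $23$ for the other six groups.
\end{corollary}

\section{Groups of orders 28 and 30}\label{s28}

For $p\nmid14$ put $f=1$ if $p\equiv\pm1\bmod7$, and $f=3$ otherwise. Let
\begin{align*}
I&=\{p=a^2+b^2:a\equiv\pm b\bmod7\}\cup\{p^{2f}:\leg p7=1\},\\
I'&=\{p\equiv1\bmod4:\leg p7=-1\}\cup\{p^{2f}:\leg p7=-1\}.
\end{align*}

\begin{theorem}\label{Q28}
The set $\S(Q_{28})$ consists of the $n$ with $v\ne1,2,3$ and $v_7(n)\ne1,2$, except that when $v=5$ and $v_7(n)=0,3$ or $5$, some element of $I\cup I'I'$ must divide $n$.
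\end{theorem}

Let $\O=\Z[\zeta_7]$, $\lambda=1-\zeta_7$ and $\varpi=(1+\sqrt{-7})/2$. For odd $\beta\in\O$ and odd $\theta\in\O[i]$ define $s(\beta),s'(\theta)\in\O/2$ by
$$\beta^7\equiv1+2s(\beta)\bmod4,\qquad\theta^7\equiv1+(1+i)s'(\theta)\bmod2 .$$
Then $\sigma=s+\bar s$ and $\sigma'=s'+\overline{s'}$ are homomorphisms into the subfield $\F_8$ of $\O/2$ fixed by complex conjugation. For $\beta$ prime to $\bar\varpi$ put
$$\psi(\beta)=\leg\beta\lambda\,\chi_4\big(N_{\O/\Z[\varpi]}\beta\bmod\bar\varpi^2\big)\in\{0,\pm1\},$$
using $\Z[\varpi]/\bar\varpi^2=\Z/4$. Both $\sigma$ and $\psi$ depend only on the ideal $(\beta)$.

\begin{theorem}\label{ab28}
(a) The set $\S(\Z_2\times\Z_{14})$ consists of the $8^j\ell N(\beta)$ with $\ell\in\S(V)$, $\beta\in\O$ odd and $\psi(\beta)=(-1)^j\leg\ell7$, where either $j\ge4$, or $j=0$ and $\sigma(\beta)=0$.

(b) The set $\S(\Z_{28})$ consists of the $n$ with $v\neq1,2,3$ and $v_7(n)\ne1$, except that $32k$ and $49k$ with $\gcd(k,14)=1$ require $(0,-1)\in\Gamma(k)$. Here $\Gamma=(\F_8\times\mu_4)/\langle(1,-1)\rangle$, and the blocks are
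$$(p;(0,1)),\quad(N\alpha;(0,\alpha^{12})),\quad(N\beta;(\sigma(\beta),1)),\quad(N\theta;(\sigma'(\theta),\theta^{12})),$$
for primes $p,\alpha,\beta,\theta\nmid14$ of $\Z,\Z[i],\O,\O[i]$, the twelfth powers being taken mod $\lambda$.
\end{theorem}

For order 30 we use three symbols, each trivial on units. For $z\in\Z[\zeta_5]$ and $z\in\Z[\phi,\om]$ respectively, put
$$\psi_1(z)=\leg z{1-\zeta_5}(z^{20}\bmod3)\in\mu_4,\qquad \psi_2(z)=\leg z\rho(z\bar z\bmod\sqrt5)\in\F_5^\times,$$
the first factors being quadratic residue symbols. For $z\in\Z[\zeta_{15}]$ prime to 30, let $u_2\in\mu_{15}$, $u_3\in\mu_{10}$, $u_5\in\mu_6$ be congruent to $z/\bar z$ modulo $2$, $\rho$, $1-\zeta_5$ respectively, and put $\psi_3(z)=u_2/(u_3u_5)$.

\begin{theorem}\label{o30}
(a) $\S(D_{30})=\{n:v\ne1,\ v_3(n)\ne1,2,\ v_5(n)\ne1,2\}$.

In the remaining parts $p\ge7$ is prime, $e\ge2$ and $g,h\ge1$. A set in place of a label allows each of its elements.

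(b) $\S(\Z_5\times S_3)=\{n:1\in\Gamma(n)\}$, where $\Gamma=\mu_4$ has the blocks $(N\pi;\psi_1(\pi))$ for primes $\pi\nmid30$ of $\Z[\zeta_5]$, and
\begin{gather*}
(p;\leg p5),\quad(p^2;\leg p5),\quad(4;-1),\quad(2^e;(-1)^e),\\
(3^{g+2h};(-1)^{g+h}),\quad(81^{e+1};\mu_4),\quad(5^{g+h};\pm i^h).
\end{gather*}

(c) $\S(\Z_3\times D_{10})=\{n:1\in\Gamma(n)\}$, where $\Gamma=\F_5^\times$ has the blocks $(|\pi|^2;|\pi|^{-2})$ for primes $\pi\nmid30$ of $\Z[\om]$, the blocks $((N\pi)^2;\psi_2(\pi))$ for primes $\pi\nmid15$ of $\Z[\phi]$ or $\Z[\phi,\om]$, and
$$(p;\leg p5),\ (2^e;(-1)^e),\ (4^e;(-1)^e),\ (3^{g+h};(-1)^g3^{-h}),\ (5^{e+1};\pm1),\ (25^{e+1};\F_5^\times).$$

(d) The set $\S(\Z_{30})$ consists of the $n$ with $v,v_3(n),v_5(n)\ne1$, except that $9k$ and $25k$ with $\gcd(k,15)=1$ require $-1\in\Gamma(k)$. Here $\Gamma=\mu_{30}$ has the blocks $(N\pi;\psi_3(\pi))$ for primes $\pi\nmid30$ of $\Z[\om]$, $\Z[\zeta_5]$ or $\Z[\zeta_{15}]$, and
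$$(p;1),\quad(2^e;1),\quad(4^e;\mu_3),\quad(16^e;\mu_5),\quad(16^e;(-1)^e\mu_{15}).$$
\end{theorem}

\section{The remaining group $\Z_{21}$}\label{s21}

For $\theta\in\Z[\zeta_{21}]$ prime to 21, choose $\theta_0\in\Z[\om]$ with $\theta_0\equiv\theta\bmod(1-\zeta_7)$, and put
$$\psi_4(\theta)=\leg{|\theta_0|^2}7(\theta^{182}\bmod\rho)\in\mu_4 .$$
Let $Y$ consist of the primes $p\equiv10,13,19\bmod21$, and the norms of those primes $\theta$ above $p\equiv1,4,16\bmod21$ with $\psi_4(\theta)\ne1$. Let $Y'$ consist of the primes $p\equiv8\bmod21$ and the cubes of the primes $p\equiv2,11\bmod21$.

\begin{theorem}\label{Z21}
The set $\S(\Z_{21})$ consists of the $n$ with $v_3(n),v_7(n)\ne1$, with two exceptions when $\gcd(k,21)=1$. The value $9k$ requires a divisor of $k$ in $Y\cup Y'Y'$, and $49k$ requires one in $Y\cup Y'$.
\end{theorem}

\section{Proofs for Section \ref{s24}}

For the seven groups in the table, the characters of $C$ identify $R$ with the ring of triples
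$$r=(c_1,c_2,\gamma)=(u+s,\ u-s,\ u'+s'\sqrt d),\qquad u\equiv u',\ s\equiv s'\bmod2 .$$
When $d=1$ we read $\gamma$ as the pair $(c_3,c_4)=(u'+s',u'-s')$. Thus $E=(u^2-s^2)(u'^2-ds'^2)$ is odd or divisible by 16, and lies in $\S(V)$ if $d=1$. By \eqref{fac}, $\S(G)\subset\S(P)\cap T$. Odd $c_1,c_2,\gamma$ form an element of $R$ exactly when
\begin{equation}\label{par}
\chi_4(c_1c_2)=(-1)^{s'}.
\end{equation}

For $\gamma\in\Z[i]$ prime to 6, let $\ve(\gamma)\in\F_9$ be the square mod 3 of an associate that is $1$ mod 2. This multiplicative function is $1$ on rational integers and on primes above $\P_2$, and is $-1$ on primes above $\P_1$. It takes the values $i,-i$ on the two primes above $p\in[5]$. For $d=-1$ put $\kappa(r)=c_1c_2\gamma^2\bmod3$. By \eqref{par},
\begin{equation}\label{kap}
\kappa(r)=\chi(c_1c_2)\ve(\gamma)\qquad\text{if }\gcd(E,6)=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{easy}]
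Every $\Delta\in\S(P)$ comes from an $x$ whose components, apart from the trivial one, divide a power of 2. This follows from Lemma \ref{types}, and for $\Z_2^3$ from the four identities in the proof of \cite[Theorem 3.1]{PS}. By Lemma \ref{lift} we need only an $r\equiv\nu(x)$.

For $d=3$ the units of $R$, among them $(1,-1,2+\sqrt3)$, give all sign patterns mod $\lambda$. For $d=1,-3$ they give all patterns of norm 1. For $d=-1$ the eight trivial units fill the kernel of $\kappa$ on $\F_3[\Z_4]^\times$. So if $27\mid n$ we may take $\Delta=n/9$, with $r$ a unit multiple of $(-3,1,1)$. Now let $3\nmid n$. Part (a) is immediate.

For $d=1,-3$ the values are exactly the $\Delta E^2$ with $\Delta\equiv E\bmod3$. The odd $E$ are the integers $1$ mod 4. The even $E$ have valuation $j\ge4$, with $j\ne5$ if $d=1$, and both of $\pm2^j$ occur. An $E\equiv5\bmod12$ has a prime factor in $[5]\cup[7]$, and odd squares lie in $\S(P)$. This gives (b) and (c).

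In (d) we have $\nu(x)=(a_1a_2,a_3a_4,\alpha\beta)$, and need $\kappa(r)=\ell(\alpha\beta)^2$. For even $n$ take $\alpha=1+i$ and $\beta=1\pm i$; one sign makes the right side 1. For odd $n$ the condition is
$$\chi(\ell)\ve(\alpha\beta)=\chi(c_1c_2)\ve(\gamma).$$
If $\chi(n)=1$ take $\ell=n$. If $\chi(n)=-1$, take $|\alpha|^2\in\P_1\cup[5][5]$ with $\ve(\alpha)=-1$, or $c_1=-p$ with $p\in[7]$. If $n$ has no such divisor, the right side is 1, so $\ve(\alpha\beta)=\pm1$. Then $|\alpha\beta|^2$ has no prime factor in $[5]\cup\P_1$, and $\chi(n)=\chi(\ell)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Z38}]
Here $-1\in\S(G)$. For $x=F(y)$ put $a_1,a_2=F(\pm1)$, $\alpha=F(i)$, $\theta=F(\zeta_8)$ and $\theta'=F(\zeta_8)F(-\zeta_8)$. Then $\nu(x)=(a_1a_2,|\alpha|^2,\theta')$ and
\begin{equation}\label{three}
n=(a_1a_2c_1^2)\,(|\alpha|^2c_2^2)\,(|\theta'|^2|\gamma|^4).
\end{equation}
An even $r$ gives $v\ge8$, so we consider only odd $r$.

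\step{Step 1. Reduction to a sign.} Call $(x,r)$ {\it admissible} if $c_2>0$, if $c_2\equiv|\alpha|^2$ and $|\gamma|^2\equiv|\theta'|^2\bmod3$, and if $3\mid c_1$ exactly when $3\mid a_1a_2$. Its {\it sign} is $\tau=c_1a_1a_2(\gamma\overline{\theta'})^2\bmod 3$, which is $0$ or $\pm1$ and is multiplicative.

The determinants are the values \eqref{three} of the admissible pairs with $\tau\ne-1$. Necessity is clear. Conversely, one of the units $(1,1,\pm1)$, $(-1,1,\pm i)$ makes $r\equiv\nu(x)$. An element of $\Lambda_3$ of norm $c_2$, times a power of $j$, is congruent to $\alpha$ in $\Lambda_3/\rho=\F_9$. So Lemma \ref{lift} applies.

\step{Step 2. Odd values.} The element $x$ is given by $(a_1,a_2,\alpha)\in\Z[\Z_4]$ and $\theta\in\Z[\zeta_8]$ with the same image in $\F_2[y]/(1+y)^4$. The units $\zeta_8$ and $1+\zeta_8+\zeta_8^2$ generate the unit group of that ring. So odd components of $x$ and $r$ can be prescribed freely up to units. If $\gcd(n,6)=1$, \eqref{kap} gives
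$$\tau=\chi(n)\chi(E)\ve(\gamma\overline{\theta'}).$$
Taking $a_1=\pm n$ gives sign $\chi(n)$. If $27\mid n$, taking $a_1=\pm n/9$ and $c_1=\pm3$ gives sign 0. Each element of $K_0$ has a pair of sign $-1$: take $\theta$ of norm in $\P_1$ or $\mathcal Q\mathcal Q$, or $\gamma$ of norm in $\P_1$, or $c_1=\pm p$ with $p\in[5]\cup[7]$.

If no element of $K_0$ divides $n$, then $\chi(E)=\ve(\gamma)=1$. A Gaussian prime above $p\equiv5\bmod8$ divides $\theta'$ to an even power, and $\ve(\theta')=\pm1$, so $\ve(\theta')=1$ as well. Hence the odd values form $T_+$. We have also shown that each element of $T_-$ has a pair of sign $0$ or $-1$.

\step{Step 3. Constructions.} With $\theta$ adjusted by a unit, there are elements
$$(2^{v-3},2,1+i,1+\zeta_8)\ \ (v\ge5),\qquad(2,2,2i,(1+\zeta_8)^3),\qquad(2,-2,2+2i,1+i),$$
of determinants $2^v,2^7,-2^7$. When $|\alpha|^2\equiv2\bmod3$ we restore admissibility by multiplying $(\alpha,c_2)$ by $(\pi,1)$ with $|\pi|^2\in[5]$, or $(1,p)$ with $p\in[11]$, or $(3,3)$, or $(3,9)$. These use the factors in $K_1$.

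When $|\theta'|^2\equiv2\bmod3$ we multiply $\theta$ by a prime of norm in $\mathcal Q$, or $\gamma$ by a prime of norm in $[5]$. Alternatively we multiply $\gamma$ by 3 and $\theta$ by a prime of norm 9 or its square. These use the factors in $K_2$. In the first two cases conjugating the prime reverses $\tau$, and in the others $\tau=0$.

So the first two elements give $2^vK_1K_2T$ and $2^7K_2T$. By \eqref{seven} below, the third has sign $\chi_4(c_2)$ after its correction, and gives the other values with $v=7$.

For $v\ge8$ take $r=1$. The elements $2$ and $(2,2,4,1+i)$ for $v=8$, and $(2^{v-6},\pm4,2i,1+i)$ for $v\ge9$, give $\pm2^v$ with both signs $\tau$. Multiplying by odd pairs gives $2^8T$.

\step{Step 4. Necessity for $1\le v\le7$.} Let $j=v_2(N\theta)$. As $16\mid a_1a_2|\alpha|^2$, we have $1\le j\le3$ and $v\ge4+j$. The three factors in \eqref{three} lie in $T$. If divisible by 3, the second and third have even 3-adic valuation, at least 4 and 6 respectively.

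If $v_2(|\alpha|^2)$ is odd, then $c_2\equiv|\alpha|^2$ therefore puts the second factor in $K_1T$. If $j$ is odd, then $|\gamma|^2\equiv|\theta'|^2$ puts the third in $K_2T$. This settles $j=3$, and also $j=1$, where $2\parallel|\alpha|^2$.

For $j=2$, multiplying by $y$ if necessary, $x$ has image $1+y^2$. Write $a_1,a_2=2(u\pm s)$ and $\alpha=2(u'+s'i)$. Then $u+u'$ is odd and $s+s'$ is even, so $v\le7$ forces $s,u',s'$ odd, $u$ even and $v=7$. Also $\theta'=2i\theta''$ with $\theta''\equiv1\bmod2$. So $m\in K_1T$, and if $\tau\ne0$ then
\begin{equation}\label{seven}
\tau=\chi(c_1)\chi_4(c_2)\chi(a_1a_2/4)\,\ve(\gamma\overline{\theta''}).
\end{equation}
Suppose $m\notin K_2T$, so that $m=km'$ with $k\in K\cup\{3^4\}$ and $m'\in T$. We are done if $3\mid m'$ for some such $k$, or if an element of $K_0$ divides $m$, since it then divides $m'$. Otherwise $v_3(m)=0$ or 4, and \eqref{seven} gives $\chi(a_1a_2/4)=\chi_4(c_2)$.

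If $v_3(m)=0$, then $\chi(|\alpha|^2/8)=-\leg{c_2}3$, so $\chi(m)=-\chi(c_2)=-1$. If $v_3(m)=4$, no element of $K$ divides $m$, so $c_2/3\equiv1\bmod12$ and $\chi(m/81)=-1$. In both cases $m$ has the stated form.
\end{proof}

For the next two groups, when $r$ is odd, we put $n_0=\chi_4(c_1c_2)\,\ell\,(c_1c_2)^2$. Since $c_1c_2\equiv\ell\bmod3$, either $27\mid n_0$ or $n_0\equiv\chi(c_1c_2)\bmod3$. Hence
\begin{equation}\label{n0}
n_0\in U_1 .
\end{equation}
Conversely, let $n_0\in U_1$ and let $\delta=\pm1$ be the sign required by \eqref{par}. One of $c=\pm1,\pm3,\pm p$ gives $n_0=\delta\ell c^2$ with $c\equiv\delta\bmod4$ and $c\equiv\ell\bmod3$. So, once the quaternions are fixed, Lemmas \ref{lift} and \ref{types}, with $(c_1,c_2)=\pm(c,1)$, give every $n_0\in U_1$ with $\delta n_0\in L_w$.

\begin{proof}[Proof of Theorem \ref{Q122}]
Here $\B_0$ consists of the pairs $\xi,\eta\in\Lambda_3$ with $\xi\equiv\eta\bmod2$. They have norms $c_3,c_4$ and must satisfy $\xi\equiv\alpha$, $\eta\equiv\beta\bmod\rho$. The group $\Lambda_3^\times/\pm1$ maps isomorphically onto $(\Lambda_3/2)^\times=GL_2(\F_2)\cong S_3$.

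Suppose first that $r$ is odd. Then
$$n=k(\alpha,c_3)\,k(\beta,c_4)\,n_0,\qquad k(\alpha,c):=\chi_4(c)|\alpha|^2c^2 .$$
Put $e=v_2(|\alpha|^2)$ and $e'=v_2(|\beta|^2)$, and note that $J,J_1\subset U_1$.

\step{Step 1. The factor $k=k(\alpha,c)$.} For any $\alpha$ and odd $c>0$, both prime to 3, we have $\leg{|\alpha|^2c}3k\in U_1$, since this is $\chi(c)$ mod 3 and divisible by $c^2$. Let $b$ count, with multiplicity, the primes of $\alpha$ above $[5]$ and the primes $2$ mod 3 of $c$. Deleting one of these divides $k$ by an element of $-J$. Deleting them all shows that $k\in(-1)^{e+b}J^bU_1$.

Now impose $c\equiv|\alpha|^2\bmod3$. If $3\nmid k$ then $b\equiv e\bmod2$ and $k\in J^bU_1$. If $v_3(k)=4$, deleting 3 from $\alpha$ and $c$ gives $k\in(-1)^{e+b+1}3^4J^bU_1$. Otherwise $v_3(k)\ge6$ is even, and $k\in JU_1\cap J_1U_1$. Hence $k\in U_1$ always, and $k\in JU_1$ if $e$ is odd.

If $e$ is even, we get $k\in(J_1\cup JJ)U_1$ when $3\mid k$ or $b>0$. The same holds if a prime above $\P_1$ divides $\alpha$, or a prime $1$ mod 3 divides $c$, on deleting that prime. The only case left is $c=1$, with $\ve=1$ on the odd part of $\alpha$.

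\step{Step 2. Necessity.} By Step 1 and \eqref{n0}, $n\in U_1$, so we may assume $8\le v\le11$. If $e$ or $e'$ is 1, then both are, and $w=2$. Otherwise $w=0,2,4$ according as $(\alpha+\beta)/2$ is $0$, a unit, or $1+i$ mod 2.

By Lemma \ref{types} there are three possibilities: $e,e'$ are both odd; or one is odd and $v=11$; or $e=e'=2$ and $v=8$. The first two give (b). In the third, $w=0$ gives (a). If $w=4$ and (b) fails, then $c_3=c_4=1$ and $\ve(\alpha/2)=\ve(\beta/2)=1$. As $\alpha/2\equiv i\beta/2\bmod2$, this gives $\alpha^2\equiv-\beta^2\bmod3$. But $\xi,\eta$ are units congruent mod 2, so $\eta=\pm\xi$, a contradiction.

\step{Step 3. Constructions.} For (a) take $(\alpha,\beta)=(1,1),(2,2),(2,4)$, with $\xi,\eta=\pm1$.

For odd $e$, multiply $((1+i)^e,1)$ by $(\pi,1)$ with $|\pi|^2\in[5]$, by $(1,p)$ with $p\equiv5\bmod6$, or by $(3,3)$, $(9,3)$, $(3,9)$. This gives every $k\in-2^eJ$. Use $(e,e')=(1,1)$ for $v\le10$, and $\alpha=2$, $c_3=1$, $e'=3$ for $v=11$. Then $w=2$. Choose $\xi\equiv\alpha\bmod\rho$ of norm $c_3$, then $\eta\equiv\xi\bmod2$ of norm $c_4$. Finally replace $\beta$ by an associate congruent to $\eta$ mod $\rho$.

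For $J_1$ we may assume $m\equiv3\bmod4$, and we use $w=4$, $\beta=2i$, $\eta=-j$. For $p\in\P_1$ take $\alpha=2\pi$ with $|\pi|^2=p$ and $\pi\equiv1\bmod2$, and $\xi=\pm j$. For the powers of 3 take $(\alpha,c_3)=(6,3),(18,3),(6,9)$, with $\xi\equiv j\bmod2$.

For $p\equiv1\bmod3$ take $\alpha=2$. The character $\sgn(\xi\bmod2)(\xi\bmod\rho)^2$ is trivial on units, so by Lemma \ref{gen} it is $-1$ on some $\xi$ of norm $p$. A unit multiple of this $\xi$ is $2$ mod $\rho$ and $j$ mod 2.

\step{Step 4. Even $r$.} If $x$ is even then $v\ge16$. Taking $\alpha=\beta=1+i$, $\xi=\eta=1+j$ and $r=(\pm2,\pm2,2,2)$ gives all such $n$ prime to 3; the multiples of 27 are in (a).

If $x$ is odd then $m\equiv1\bmod8$, and we may assume $3\nmid n$ and $v<16$. Even integers $c_j$ form an element of $R$ exactly when an even number of them have valuation 1. So the valuations are $(1,1,1,1)$, $(1,1,2,2)$ or $(1,1,2,3)$ in some order. If $v_2(c_3)$ is odd, then $c_3\equiv|\alpha|^2$ forces a divisor of $|\alpha|^2c_3^2$ in $K$, and likewise for $c_4$. This gives (c).

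Conversely use the valuations in the order written, with $(\alpha,c_3)$ and $(\beta,c_4)$ of the form $(1,4)$, $(\pi,2^h)$ or $(1,2^hp)$. Here $h=1,3$, $|\pi|^2\in[5]$ and $p\in[11]$. The signs of $c_1,c_2$ are free. Since $2=1+1$, $4=1+3$ and $8=1+7$, we can take $\xi,\eta$ of rank one mod 2. Multiplication on both sides by powers of $\om$ is transitive on such matrices and trivial mod $\rho$. So we can arrange $\xi\equiv\eta\bmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Q24}]
Here $\B_0=\Lambda_{12}$, and $\gamma$ is the norm of some $\eta\equiv\xi$ in $\Lambda_{12}/\sqrt3=M_2(\F_3)$. The units of $\Lambda_{12}$ have image $H=\F_9^\times\cup j\F_9^\times$, of index 3 in $GL_2(\F_3)$. Until the last step $r$ is odd, so that $n=kn_0$ with $k=(-1)^{s'}q^2(N\gamma)^2$. For $\gamma$ prime to 6 put $\mu(\gamma)=(-1)^{s'}\leg{u'}3$. This is multiplicative and trivial on $2+\sqrt3$. If $3\nmid q$, then
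\begin{equation}\label{kq}
k=\leg q3q^2\cdot\mu(\gamma)(N\gamma)^2 .
\end{equation}

\step{Step 1.} {\it We have $\mu(\gamma)(N\gamma)^2\in U_2$. Each element of $\P_1\cup[11][11]$ is $N\gamma$ for some $\eta$ with residue in $H$ and $\mu(\gamma)=-1$.}

For $p\in[1]$ take $f\in\Z[\zeta_{12}]$ of norm $p$. Let $\pi=|f|^2$, and let $\pi'$ be the norm of $f$ to $\Z[i]$. Then $\pi'\equiv\pi\bmod2$ and $\pi'^2\equiv f^4\equiv\pi\bmod\sqrt3$. So $\mu(\pi)=\ve(\pi')$, which is $-1$ exactly for $p\in\P_1$; in that case take $\eta=f$. Also $\mu(p)=1$ for $p\in[7]$. Primes above $[11]$ have negative norm, so they divide $\gamma$ in pairs. The first claim follows.

For $p_1,p_2\in[11]$ choose $\pi_j\mid p_j$ with $\sqrt3\pi_j$ totally positive. Since $\mu(p_2)=-1$, one of the two choices of prime above $p_2$ gives $\mu(\pi_1\pi_2)=-1$. Take $\eta_j$ of norm $\sqrt3\pi_j$. These have rank one mod $\sqrt3$, and after inserting a unit we have $\eta_1\eta_2\equiv0$.

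The three elements $\eta_1\om^h\eta_2/\sqrt3$ have norm $\pi_1\pi_2$. Their residues form a progression with difference $\pm\eta_1i\eta_2$, which is non-zero because $i$ fixes no line of $\F_3^2$. Having equal determinants, they form a coset of a unipotent subgroup of order 3. So one lies in $H$.

It follows from \eqref{n0} and \eqref{kq} that $n\in\leg q3q^2U_2$ whenever $3\nmid q$. Conversely, if $\xi$ has residue in $H$, every such $n$ with $n/q^2\in L_w$ occurs.

\step{Step 2. Quaternions with residue in $H$.} If $q\equiv2\bmod3$, exactly two coordinates of $\xi$ are prime to 3, and a permutation puts $\xi$ in $H$. If $q\equiv1\bmod3$ we need $q=a^2+9(b_1^2+b_2^2+b_3^2)$. This is impossible for $q=7$, and for $q=4$ with $w=4$.

It is possible for every other such $q\equiv2,3\bmod4$, and for every other such $q\equiv4\bmod8$ with $w=4$. Indeed, choose $a\in\{1,5,7\}$ with $a^2\equiv q\bmod9$. Then $(q-a^2)/9\equiv q-1\bmod8$ is a sum of three squares if it is non-negative. That leaves only $22=4+18$ and $31=4+27$.

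\step{Step 3. Odd $n$.} If $n\equiv1\bmod8$, then $q\equiv1\bmod4$, so $\leg q3q^2\in U_1$ when $3\nmid q$. With $\xi=1$ this proves (a). If $n\equiv5\bmod8$ then $q\equiv3\bmod4$. Steps 1 and 2 give the first family in (b), and leave $q=7$ and $3\mid q$.

Let $q=7$. Then $\eta$ is not a unit, so $1<N\gamma\equiv1\bmod12$. If $n\in U_0$ or $\mu(\gamma)=1$, then $n$ is in the first family, with $7N\gamma$ in place of $q$. Otherwise $N\gamma$ has a prime factor $p$ in $[11]$, $[5]$ or $\P_1$. In the first two cases $p$ or $7p$ serves in place of $q$. In the third, $(7p)^2\mid n$.

Conversely, for $p\in\P_1$, Lemma \ref{gen} gives an $\eta$ of norm $\pi$ with residue outside $H$. A unit multiple has determinant 1 mod $\sqrt3$, so all four coordinates of its residue are non-zero. It is therefore congruent to a $\xi$ of norm 7. Thus $k=-(7p)^2$ occurs, while $q=7p$ gives $k=(7p)^2$.

Let $q=3^gq_0$ with $g\ge1$ and $3\nmid q_0$, so that $27\mid n$. If some $p\in[11]$ divides $N\gamma$, or if $7<q_0\equiv3\bmod4$, then $n$ is in the first family. Otherwise total positivity makes $v_3(N\gamma)$ even and positive. Then either $q_0=7$ and $g$ is even, so $3^87^2\mid n$; or $g$ is odd, so $v_3(k)=6$ or $v_3(k)\ge10$. These cases are listed in (b).

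Conversely take $\xi\not\equiv0\bmod3$ of norm $3$ or $63=49+9+4+1$. As $H\times H$ is transitive on matrices of rank one, there are units $u_1,u_2$ with $\eta=u_1(1+i+j)u_2\equiv\xi$. The stabiliser in $H$ of a non-zero vector contains a reflection, so both parities of $s'$ occur. Hence $k=\pm3^6$ and $k=\pm3^87^2$ occur, proving (b).

\step{Step 4. Even $n$.} Taking $q=2$ gives all multiples of $2^8$ in $-U_2$. For $n\equiv1\bmod3$, the rest of (c) comes from $q=2p$ with $p\in[11]$, from $\xi=2$, and from $q=4p$, $w=4$ with $p\in\P_2$.

For necessity let $n\equiv1\bmod3$, and suppose that every odd $p$ with $p^2\mid n$ lies in $\P_2$. If $r$ is even, total positivity gives $2\mid\gamma$ with $v_2(N\gamma)$ even. So $v_2(E)=4$ or $v_2(E)\ge6$, and $n\in2^8\S(V)$.

If $r$ is odd, then $\chi(c_1c_2)=\mu(\gamma)=1$, so $q\equiv1\bmod3$. Hence $v_2(q)$ is even, $w=0$ or 4, and $v=8$ or $v\ge12$. If moreover $m$ is squarefree, then $\eta$ is a unit and $q$ is a power of 4. Step 2 then excludes $w=4$, so $n\in2^8\S(V)$.
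\end{proof}

\begin{proof}[Proof of Theorem \ref{dir}]
An element of $\Z[G]$ is a pair $x\in\Z[P]$, $x'\in\Z[\om][P]$, congruent mod $\rho$. Let $\alpha_j,\gamma$ be the analogues of $a_j,q$ for $x'$, and $\Pi=\prod\alpha_j$. Then $n=\ell q^2|\Pi\gamma^2|^2$.

We have $\Zh_3[G]=\Zh_3[\Z_3]^4\times M_2(\Zh_3[\Z_3])$. So the conditions at 3 are
\begin{equation}\label{at3}
a_j\equiv\alpha_j,\qquad q\equiv\gamma\pmod\rho .
\end{equation}
For $Q_8$ these suffice provided $3\nmid\xi$, which we arrange by using powers of $1+i+j$.

At 2 the elements $x,x'$ are independent. The $\alpha_j$ are congruent mod 2 with sum divisible by 4, and
\begin{equation}\label{at2}
\gamma\equiv\tfrac14\textstyle\sum\alpha_j^2\ \ (Q_8),\qquad\gamma\equiv\tfrac12(\alpha_1\alpha_2+\alpha_3\alpha_4)\ \ (D_8)\pmod4 .
\end{equation}
If the $A_j$ belonging to $x'$ are not all congruent mod 2, every such $\gamma$ occurs 2-adically. Indeed, adding $2u$ to $A_j'$ changes $\gamma$ by $\pm4(A_j'u+u^2)$. For two distinct residues $A_j'$ the values $A_j'u+u^2$ span the residue field, and Hensel's lemma finishes. The same applies to $q$ when $P=D_8$.

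\step{Case (i): $x'$ odd.} We may assume $\alpha_j=1+2s_j$. Let $e_1,e_2$ be the elementary symmetric functions of the $s_j$. The condition on the sum is $2\mid e_1$, that is, $\Pi\equiv1\bmod4$. Both $\frac14\sum\alpha_j^2$ and $(\Pi+1)/2$ are then $1+e_1+2e_2\bmod4$. Passing to $D_8$ multiplies by $1+2(s_1+s_2)^2\equiv\overline{\alpha_1\alpha_2}\bmod4$. So the conditions at 2 are $\gamma\equiv1\bmod2$ and
\begin{equation}\label{io}
\Pi\equiv\iota\gamma\ \ (Q_8),\qquad\Pi\equiv\iota(\gamma\,\overline{\alpha_1\alpha_2})\ \ (D_8)\pmod8 .
\end{equation}
For odd $x$ the same holds with $\ell,q,a_j$. On elements $1$ mod 2, the map $\iota$ is multiplicative mod 8, its values have square 1, and $\iota(-1)=5$.

Each pair in \eqref{at3} is $\pm(2,-1)^h$ times a product of basic pairs. For odd $x$, \eqref{io} and its analogue for $x$ therefore say precisely (a). The alternative $(5\delta,5\delta)$ arises because $qa_1a_2$ may have either sign for $D_8$.

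For even $x$ only \eqref{io} remains. If $P=D_8$, the elements with $w=2$ and $v_2(a_j)=(v-6,2,1,1)$, $v_2(q)=1$ have arbitrary signs and odd parts. This gives (b). If $P=Q_8$, the second coordinate must be $5^h\delta$, where $h=v_2(q)$. By Lemma \ref{types}, $h=1$ is possible for all $v\ge8$. An even $h$ needs $w=0$ or 4, and so $v=8$ or $v\ge12$. For those $v$ we can take $h=2$, with $\xi$ an odd quaternion times $2$ or $1+i+j+ij$.

\step{Case (ii): $x'$ even.} Now $\alpha_j=2s_j$ with $\sum s_j$ even. By \eqref{at2}, $\gamma/2$ is congruent mod 2 to $e_2$ for $Q_8$, and to $s_1s_2+s_3s_4$ for $D_8$. So $\Pi\gamma^2$ has valuation $j\ge6$. The value 7 needs $s\equiv(1,\om,\om^2,0)$ in some order; then $e_2$ is even, which excludes $Q_8$.

The patterns $(1,1,\om,\om)$, $(1,\om,\om^2,0)$ and $(1,1,0,0)$ give $j=6$, $j=7$ for $D_8$, and every $j\ge8$. They restrict only the residues mod 2 of $s_j$ and $\gamma/2$. These can be adjusted by powers of $\om$, and \eqref{at3} by signs. So odd $x$ gives (c), and even $x$ gives (d). The only other values arising here have $27\mid n$ and $v\ge12$. They satisfy (b), through the basic pairs $(3^g,\pm3)$.
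\end{proof}

\begin{proof}[Proof of Theorem \ref{tet}]
An element of $\Z[A_4]$ has components $a\in\Z$, $\alpha\in\Z[\om]$ and $D\in\Z$. Its determinant is $MD^3$, where $M=a|\alpha|^2\equiv D\bmod4$ by \cite{PS}. The only condition at 3 is $a\equiv\alpha\bmod\rho$. So $v_3(M)\ne1$, and any such $M$ arises with $\alpha=\pm1$ or $\rho$; both are $1$ mod 2. Let $t$ have order 3, and $e=(1+t+t^2)/3$.

For $\Z_2\times A_4$, necessity follows from this and the subgroup $\Z_2^3$. There are two sets of components. Consider $F+eF'\sum_{g\in V}g$, with $F\in\Zh_2[\Z_2\times\langle t\rangle]$ and $F'\in\Zh_2[\Z_2]$. The sum over $V$ acts as 4 in the linear representations and as 0 in the others. So these elements give all 2-adic components with
$$\alpha\equiv\alpha'\equiv1,\quad M\equiv M'\bmod2,\qquad M-D\equiv M'-D'\equiv0\text{ or }4\bmod8 .$$
Apply Lemma \ref{LG} with $(M,D,M',D')$ equal to
$$(8k+1,1,1,1),\quad(8k+2,2,2,2),\quad(8k+4,4,2,2),\quad(8k,4,-2,2).$$
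These give $8k+1$, $2^8(4k+1)$, $2^{12}(2k+1)$ and $-2^{13}k$.

For $SL_2(\F_3)=Q_8\rtimes\langle t\rangle$ there are two more components, a Hurwitz quaternion $\xi$ of norm $q$ and some $\gamma\in\Z[\om]$. We have $n=MD^3(q|\gamma|^2)^2$. At 3 we need $q\equiv\gamma\bmod\rho$, and this suffices if $3\nmid\xi$. As $Q_8$ acts unipotently mod 2, we have $q\equiv|\alpha|^2$ and $|\gamma|^2\equiv M\bmod2$.

Let $n$ be even. Then $M,D,\gamma$ are even. Either $4\mid M$ and $v\ge12$, or $2\parallel M$, $q$ is odd and $v=4+4v_2(\gamma)$.

Let $n$ be odd. Our element acts on $\Zh_2[G]$ as an invertible $3\times3$ matrix over the local ring $\Zh_2[Q_8]$. Elementary operations reduce it to $\mathrm{diag}(x,1,1)$. Then $x$ has group determinant $n$ and quaternion norm $q|\gamma|^2$. By Lemma \ref{types}, $n\equiv2q|\gamma|^2-1\bmod8$. So $n\equiv1\bmod4$, and $n\equiv5\bmod8$ forces $q|\gamma|^2$ to have a factor in $[7]\cup[11]$, or odd 3-adic valuation at least 3. This proves necessity.

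For the converse let $z$ be the central involution. Let $s\in\Z[Q_8]$ be the sum of a $t$-orbit of elements of order 4. It commutes with $t$, acts as $3$ and $-1$ in degrees one and three, and has square $-3$ in degree two. Consider
$$e\big(B_1+B_2z+(B_3+B_4z)s\big)+(1-e)\big(\tfrac{1+z}2\alpha(t)+\tfrac{1-z}2\big),\qquad B_j\in\Zh_2,\ \alpha\equiv1\bmod2 .$$
These elements of $\Zh_2[G]$ give all components $(a,\alpha,D,1,u+u'\rho)$ with
$$M\equiv D\bmod4,\qquad u'\equiv(M-D)/4,\quad u+u'\equiv M\bmod2 .$$
For $n\equiv1\bmod8$ take $M=n$ and $D=\gamma=1$. For even $n$ take $(M,D)=(2m,2)$ or $(4k,4)$, with $\gamma=-2$ or $1+\rho$ as the parity of $u'$ requires.

For $n\equiv5\bmod8$ take $D=1$ and $(q,\gamma)=(p,\leg p3)$ or $(3,3)$, so that $M\equiv5\bmod8$. By Lemma \ref{types}, some element of $\Z[Q_8]$ has components $(5,5,1,\xi,q)$. Dividing our tuple by this one leaves a tuple of the above form. Lemma \ref{LG} now applies.
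\end{proof}

\section{Proofs for Sections \ref{s28} and \ref{s21}}\label{pf2}

For these groups the components are subject only to congruences. This is clear in the abelian cases, and follows from Lemma \ref{lift} in the others. For tuples prime to $|G|$, the ratios of the two sides define a homomorphism to a finite abelian group $\Omega$. A tuple can be corrected by units exactly when its image lies in the image $\Omega_0$ of the units. If both sides of a congruence vanish, that coordinate may be chosen freely.

We compute $\Omega/\Omega_0$ one Sylow subgroup at a time. For $k=15,21,28$ the units of $\Z[\zeta_k]$ are generated by roots of unity, real units and $1-\zeta_k$ \cite[Corollary 4.13]{W}.

In $\O$, the unit $\eta=\zeta_7+\zeta_7^{-1}$ has order 7 mod 2 and order 3 mod $\lambda$. Also $\eta^7=9+14\eta-14\eta^2$, so $s(\eta)=\eta+\eta^2\notin\F_2$, while $s(-1)=1$. Hence the real units map onto $\F_8^\times\times\F_7^\times$, and under $s$ onto $\F_8$. With $\zeta_7$ they map onto $(\O/2)^\times$. A real unit $u$ has $\leg u\lambda\equiv u^3\equiv N_{\O/\Z[\varpi]}u$, so $\psi$, like $\sigma$, is trivial on units.

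\begin{proof}[Proof of Theorem \ref{Q28}]
By \cite[Theorem 3.2]{PPQ}, the valuation conditions are necessary, and are sufficient unless $v=5$ and $v_7(n)=0,3,5$. We assume this case.

The components are $(a_1,a_2,\alpha)\in\Z[\Z_4]$, $c\in\Z[\eta]$, and $\xi\in\Lambda_7$ of norm $\gamma$. The conditions are $c\equiv\gamma\bmod2$, and $c\equiv a_1a_2$, $\xi\equiv\alpha\bmod\lambda$. We have $n=a_1a_2(Nc)^2\cdot|\alpha|^2(N\gamma)^2$. The valuations force $c,\gamma$ to be odd, $v_2(|\alpha|^2)$ to be odd, and $7\nmid\alpha$. We can always take $c$ to be a unit multiple of $1$ or $\lambda\bar\lambda$, and $(a_1,a_2)=(8k,2)$.

The units of $\Lambda_7$ map onto the kernel of $z\mapsto z^{12}$ on $\F_{49}^\times$, and $(1+i)^{12}=-1$. So the twelfth powers of the odd prime factors of $\bar\alpha$ and $\xi$ must multiply to $-1$.

A Gaussian prime of norm $p$, or a quaternion of prime norm above $p$, has $z^{24}=\leg p7$. If this is $-1$, the factor and its conjugate give $i$ and $-i$. If it is 1, a Gaussian prime $a+bi$ gives $-1$ exactly when $a\equiv\pm b\bmod7$, while some quaternion gives $-1$ by Lemma \ref{gen}. Rational factors of $\alpha$ give 1. The theorem follows.
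\end{proof}

\begin{proof}[Proof of Theorem \ref{ab28}]
(a) The components are $(a_j)\in\Z[V]$ and $(\beta_j)\in\O[V]$ with $a_j\equiv\beta_j\bmod\lambda$. So $n=\ell N(\Pi)$, where $\Pi=\prod\beta_j\equiv\ell\bmod\lambda$. At each prime $\mathfrak p\mid2$, either $\mathfrak p^4\mid\Pi$, or $\Pi\equiv\beta_1^4\bmod\mathfrak p^2$ is a unit.

If $\Pi$ is odd, then $s(\Pi)=0$, and $n$ has the stated form with $j=0$. If one prime above 2 divides $\Pi$, we may take it to be $\varpi$. Then $\psi(\Pi)=\leg\ell7$, and $\psi(\varpi)=-1$ since $\varpi\equiv4\bmod\lambda$ and $\varpi\equiv-1\bmod\bar\varpi^2$. This gives the form with $j\ge4$. If both primes divide $\Pi$ then $v\ge24$, and $n$ has the stated form with $j=4$ or 5, $64\mid\ell$, and $\beta=1$ or $\lambda$.

Conversely start from $(\beta,1,1,1)$ or $(\varpi\beta,\varpi,\varpi,\varpi^{j-3})$, with $a_j$ from Lemma \ref{types}. A real unit makes $\Pi$ a square mod 4, or mod $\bar\varpi^2$, respectively. Squares of units then make the $\beta_j$ congruent at those primes. In the second case they also make $\sum\beta_j/\varpi\equiv0\bmod\varpi$. So $(\beta_j)\in\O[V]$ and $\leg\Pi\lambda=\leg\ell7$. An even number of sign changes, and powers of $\eta^{14}\equiv1\bmod4$, now give $\beta_j\equiv a_j\bmod\lambda$.

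(b) The components are $(a_1,a_2,\alpha)\in\Z[\Z_4]$ and $(\beta_1,\beta_2,\theta)\in\O[\Z_4]$, congruent mod $\lambda$. The second triple lies in $\O[\Z_4]$ when $\beta_1\equiv\beta_2$ and $\theta\equiv\beta_1+(i-1)(\beta_1-\beta_2)/2\bmod2$. For odd entries this says that they agree mod $1+i$, and that $s(\beta_1\beta_2)+s'(\theta)=0$. Thus
$$\Omega=\big((\O/2)^\times\big)^2\times\O/2\times\F_2\times(\F_7^\times)^2\times\F_{49}^\times,$$
where $\F_2$ records the parity condition on the first triple.

Units of $\O$ give the odd part of $\Omega$. The unit $\theta=1-i\zeta_7$ has $s'=\zeta_7/(1+\zeta_7)$, $\sigma'=1$ and $\theta^{12}=-1$. Its quotient by $1-i\zeta_7^{-1}$ gives $1\in\O/2$. Then $\theta=i$, $\alpha=i$, $a_j=-1$ and real $\beta_1$ give in turn $\mu_4\subset\F_{49}^\times$, the factor $\F_2$, the signs in $(\F_7^\times)^2$, and $\F_8\subset\O/2$. So $\Omega/\Omega_0=\Gamma$, through $(\sigma(\beta_1\beta_2)+\sigma'(\theta),(\theta/\alpha)^{12})$.

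A factor $1+i$ of $\alpha$ contributes $\tau=(0,-1)$. Since $(\lambda\bar\lambda)^3/7$ is a totally positive real unit, hence a square, $\sigma(\lambda)=s(7)=1$. So a factor $\lambda$ of $\beta_1$ also contributes $\tau$.

For $v=4$ or $v\ge6$ we may take $\alpha=2$ or $1+i$. For $v_7(n)\ge3$ we may take $\beta_1=\lambda$ or $\lambda^2$. In either case any contribution $\tau$ can be cancelled. On the other hand, $v=5$ forces an odd power of $1+i$ in $\alpha$, and $v_7(n)=2$ forces $\lambda\parallel\beta_1\beta_2$. These two cancel each other. That leaves $32k$ and $49k$, where the primes of $k$ must supply $\tau$. The valuation conditions come from the subgroups $\Z_4$ and $\Z_7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{o30}]
Put $\lambda=1-\zeta_5$. The unit $\phi$ generates $\F_4^\times$, $\F_9^\times$ and $\F_5^\times$ modulo $2$, $3$ and $\sqrt5$. The unit $\zeta_{15}+\zeta_{15}^{-1}$ generates $\F_{16}^\times$ mod 2 and $\F_9^\times$ mod $\rho$, and is $-1$ mod $\lambda$. Hence
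\begin{equation}\label{r15}
\text{the real units of $\Z[\zeta_{15}]$ map onto $\F_9^\times\times\F_5^\times$.}
\end{equation}

(a) Necessity follows from \eqref{fac} with $p=5$ and with $p=3$. By Lemma \ref{lift} for $S_3$, each $\Delta$ with $v_2\ne1$ and $v_3\ne1,2$ comes from an $x\in\Z[S_3]$ with non-linear component $\pm1$ or 3. Now use Lemma \ref{lift} for $\Z_5\rtimes S_3$, with $\Delta=n$ or $n/25$. Here $R$ consists of the real pairs $c\in\Z[\zeta_5]$, $\gamma\in\Z[\zeta_{15}]$ congruent mod $\rho$. Take $c$ to be a power of $\phi$, or $\sqrt5$, and choose the unit $\gamma$ by \eqref{r15}.

(b) Here $n=a_1a_2N(\beta_1\beta_2)(cN\gamma)^2$ with $\beta_j,\gamma\in\Z[\zeta_5]$, subject to
$$a_1\equiv a_2,\ \beta_1\equiv\beta_2\bmod2;\qquad c\equiv a_1a_2,\ \gamma\equiv\beta_1\beta_2\bmod3;\qquad\beta_j\equiv a_j,\ \gamma\equiv c\bmod\lambda .$$
So $\Omega=\F_{16}^\times\times\F_3^\times\times\F_{81}^\times\times(\F_5^\times)^3$, and $\zeta_5,\phi$ give its odd part. Write the 2-part additively, with generators $u,g,y_1,y_2,y_3$, where $\phi$ has residues $2g$ and $y_j$. The units $\beta_j=\phi$, $\gamma=\phi$, $\beta_1=-1$ and $a_1=-1$ give the relations $y_1=y_2=2g=-y_3$, $4g=0$ and $u=0$.

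So $\Omega/\Omega_0$ has order at most 4, and $\psi_1(\gamma/\beta_1\beta_2)\leg{a_1a_2c}5$ identifies it with $\mu_4$. The blocks record, in order, a prime in $\beta_1$, in $a_1$ and in $c$; a factor 2 in $c$; even $a_1,a_2$; and the vanishing pairs $(a_1a_2,c)$, $(\beta_1\beta_2,\gamma)$ at 3 and $(a_j,\beta_j)$ at 5. For the last we use $\lambda^{40}\equiv-1\bmod3$.

The other possibilities add nothing. A prime $\pi\nmid30$ of $\gamma$ can be replaced by $\beta_1$ of norm $N\pi$ and $a_1=N\pi\equiv1\bmod5$. Even $\beta_j$ or $\gamma$ give a sign and a factor $2^8$ or more, for which both signs are available. The pair $(c,\gamma)$ at 5 gives $5^4$ or more, for which all labels are available.

(c) Here $n=a_1a_2|\alpha_1\alpha_2|^2(Nc\,N\gamma)^2$ with $\alpha_j\in\Z[\om]$, $c\in\Z[\phi]$, $\gamma\in\Z[\phi,\om]$, subject to
$$a_1\equiv a_2,\ \alpha_1\equiv\alpha_2\bmod2;\qquad\alpha_j\equiv a_j,\ \gamma\equiv c\bmod\rho;\qquad c\equiv a_1a_2,\ \gamma\equiv\alpha_1\alpha_2\bmod\sqrt5 .$$
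So $\Omega=\F_4^\times\times(\F_3^\times)^2\times\F_9^\times\times\F_5^\times\times\F_{25}^\times$. The units are $\pm\om^j\phi^k$, and $\om$ gives the odd part. Take generators $u_1,u_2,x,y,z$ of the 2-part, with $\phi$ having residues $x,y,2z$. The units $c=\phi$, $c=-1$, $\gamma=\phi$ and $a_j=-1$ give $x=y$, $2x=0$, $x=-2z$ and $u_j=0$.

So $\Omega/\Omega_0$ has order at most 4, and $\psi_2(c\gamma)|\alpha_1\alpha_2|^{-2}\leg{a_1a_2}5$ identifies it with $\F_5^\times$. The blocks record the individual primes, then the vanishing pairs $(a_1,a_2)$, $(\alpha_1,\alpha_2)$, $(a_j,\alpha_j)$, $(a_1a_2,c)$ and $(\alpha_1\alpha_2,\gamma)$. The remaining pair $(c,\gamma)$ gives $3^8$ or more, for which all labels are available.

(d) The components are two tuples $(a,\alpha,\beta,\theta)$ and $(a',\alpha',\beta',\theta')$ in $\Z\times\Z[\om]\times\Z[\zeta_5]\times\Z[\zeta_{15}]$, congruent mod 2. Each satisfies
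\begin{equation}\label{pq}
\alpha\equiv a,\quad\theta\equiv\beta\bmod\rho;\qquad\beta\equiv a,\quad\theta\equiv\alpha\bmod\lambda .
\end{equation}
We claim that $\Omega_0$ is defined by
\begin{equation}\label{c30}
\psi_3(\theta/\alpha\beta)=\psi_3(\theta'/\alpha'\beta')\in\mu_{15}.
\end{equation}
Units satisfy this, since for them $z/\bar z$ is a root of unity.

The 2-part of $\Omega$ comes from two copies of $\F_3^\times\times\F_5^\times\times\F_{81}^\times\times\F_{25}^\times$. In each, $\alpha=-1$ and $\beta=\phi$ account for the first two factors, and \eqref{r15} for the squares in the others. The unit $1-\zeta_{15}$ is a non-square in both. This leaves one sign in each copy.

Split the odd part under complex conjugation. The fixed part $\F_4^\times\times\F_{16}^\times$ is generated by real units. The rest is $\mu_3^4\times\mu_5^4$, indexed by the edges of the cycles $\alpha,\alpha',\theta',\theta$ and $\beta,\beta',\theta',\theta$. Roots of unity at the vertices leave only the product around each cycle. This proves the claim.

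A factor $\rho$ of $\alpha$, or $\zeta_5-\zeta_5^{-1}$ of $\beta$, contributes $-1$ to its side of \eqref{c30}. An even number of these can be used unless $n=9k$ or $25k$, when exactly one occurs. The factors of $k$ must then contribute $-1$ to the quotient of the two sides.

An even pair $(a,a')$, $(\alpha,\alpha')$, $(\beta,\beta')$ or $(\theta,\theta')$ frees a coordinate, with image $1$, $\mu_3$, $\mu_5$ or $\mu_{15}$. The prime $\phi+\om$ above 2 and its conjugate have sign $-1$, being squares mod $\rho$ but not mod $\lambda$. So $-1\in\Gamma(k)$ is necessary. It is sufficient, because the factor above 3 or 5 can be put on whichever side makes both signs $+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Z21}]
The components $(a,\alpha,\beta,\theta)\in\Z\times\Z[\om]\times\O\times\Z[\zeta_{21}]$ satisfy \eqref{pq} with $\lambda=1-\zeta_7$. So $\Omega=\F_3^\times\times\F_7^\times\times\F_{729}^\times\times(\Z[\om]/7)^\times$. Modulo 3 we have $\lambda^{26}=-\zeta_7^{-1}$, so $\lambda^{182}=-1$. As $\leg37=-1$, the symbol $\psi_4$ is trivial on $1-\om\zeta_7$. It is also trivial on real elements and roots of unity.

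The units $\alpha=-1$ and $\beta=\pm\eta$ account for the first two factors of $\Omega$. In the rest, $\theta=\zeta_7$ and $\eta$ give the parts of order 7 and 13. The residues $(2,4)$ and $(6,4)$ of $\om$ and $1-\om\zeta_7$ in $\F_7^2$ give the 3-part. The units $-1$ and $1-\om\zeta_7$ give 8 of the 32 elements of the 2-part. So $\psi_4(\theta/\alpha\beta)$ identifies $\Omega/\Omega_0$ with $\mu_4$.

We find the contribution of each $p\nmid21$. For $p\equiv10,13,19\bmod21$, a prime $\alpha$ of norm $p$ gives $-1$. For $p\equiv5,17,20$ all primes above $p$ have real generators and give 1. Primes $\alpha$ give 1 in the remaining classes.

For $p\equiv2,8,11$, a prime $\beta$ has norm in $Y'$ and stays prime in $\Z[\zeta_{21}]$. We have $\psi_4(\beta)^2=\leg{N\beta}3=-1$, so $\beta$ and $\bar\beta$ give $i$ and $-i$.

For $p\equiv1,4,16$, the norm $\beta$ of a prime $\theta$ to $\O$ is a prime with $N\beta=N\theta$. As $\beta\equiv\theta^2\bmod\rho$, we get $\psi_4(\beta)=\psi_4(\theta)^2$. So one of the two gives $-1$ if $\psi_4(\theta)\ne1$, and both give 1 otherwise.

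Thus the factors of $k$ can supply $-1$ exactly when $k$ has a divisor in $Y\cup Y'Y'$. They can supply a value other than 1 exactly when it has one in $Y\cup Y'$.

A factor $\rho$ of $\alpha$, or $\lambda$ of $\beta$, contributes $-1$. An even number of these can be used unless $n=9k$ or $49k$. For $9k$ we must have $\rho\parallel\alpha$, so $k$ must supply $-1$.

For $49k$ there are two cases. If $\lambda\parallel\beta$, then $k$ must again supply $-1$. Otherwise $\alpha$ and $\theta$ are exactly divisible by one prime above 7. That prime of $\Z[\zeta_{21}]$ has relative norm $\lambda$ up to a unit, so its 182nd power is $\pm i$. The free coordinate $\F_7^\times$ supplies either sign, so $k$ must supply $\pm i$. Hence $49k$ occurs exactly when $k$ can supply a value other than 1.
\end{proof}

\end{document}
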